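\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cals}{\mathcal{S}}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zd}{\delta}
\newcommand{\ze}{\epsilon}
\newcommand{\zg}{\gamma}
\newcommand{\zG}{\Gamma}
\newcommand{\zL}{\Lambda}
\newcommand{\zO}{\Omega}
\newcommand{\kb}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\coker}{\operatorname{coker}}
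\newcommand{\md}{\textup{mod}\,}
\newcommand{\smd}{\underline{\textup{mod}}\,}
\newcommand{\cmp}{\textup{CMP}\,}
\newcommand{\scmp}{\underline{\textup{CMP}}\,}
\newcommand{\diag}{\textup{Diag}(\cals)}

\begin{document}

\title[Syzygies over dimer tree algebras]{A short proof of the geometric model for syzygies over dimer tree algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schiffler and Serhiyenko showed that the stable syzygy category of a dimer tree algebra $B$ is the category of 2-diagonals of a checkerboard polygon with $2N$ vertices, and that projective presentations can be read off from the checkerboard pattern. In this article, we give a direct proof of their theorem. Two sums of paths in the quiver form a factorization of $z^{N-1}$ in the polynomial ring $B[z]$. This factorization defines an exact functor from $B$-modules to modules over a self-injective Nakayama algebra, under which the simple modules become the lines of the pattern. All parts of the theorem follow from the effect of this functor on $\Ext^1$ and $\Ext^2$ between simple modules.
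\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Schiffler and Serhiyenko in \cite{SS2}, in its full generality.

A syzygy over a finite-dimensional algebra is a submodule of a projective module. Even when the algebra is wild, its syzygies may admit a complete description. The \emph{dimer tree algebras} of \cite{SS1,SS2} are a case in point. Their quivers are obtained by gluing oriented cycles along arrows in the shape of a tree, and their relations come from the alternating sum of these cycles. They are 2-Calabi-Yau tilted, so their stable syzygy category $\scmp B$ is triangulated, and it coincides with the singularity category.

\subsubsection*{Main result}
Let $B$ be a dimer tree algebra whose quiver $Q$ has total weight $2N$. Its checkerboard polygon $\cals$ has $2N$ vertices and carries one distinguished 2-diagonal $\rho(i)$, the \emph{radical line}, for each vertex $i$ of $Q$. We write $\diag$ for the category of 2-diagonals of $\cals$, $R$ for the clockwise rotation by one step, and $\zO$ for the syzygy functor. All definitions are recalled in Sections \ref{sect prelim}--\ref{sect pattern}. For a 2-diagonal $\zg$, let $P_0(\zg)$ be the direct sum of the projectives $P(i)$ for which $\rho(i)$ crosses $\zg$ from right to left, and $P_1(\zg)$ the direct sum of those for which $\rho(i)$ crosses $\zg$ from left to right.

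\begin{thm}[{\cite[Theorem 1.1]{SS2}}]\label{thm main}
There are morphisms $f_\zg\colon P_1(\zg)\to P_0(\zg)$, one for each 2-diagonal $\zg$, and an equivalence
\[F\colon\diag\to\scmp B\]
with $F(\zg)=\coker f_\zg$. For all $i\in Q_0$ and all $\zg$ it satisfies
\[F(\rho(i))\cong\rad P(i),\qquad F(R\zg)\cong\zO F(\zg),\qquad F(R^2\zg)\cong\zO^2F(\zg)\cong\tau^{-1}F(\zg),\]
where $\tau$ is the Auslander-Reiten translation of $\scmp B$. The 2-pivots correspond under $F$ to the irreducible morphisms, and the meshes to the Auslander-Reiten triangles.
\end{thm}

\subsubsection*{A few words about the proof}
The proof in \cite{SS2} has two stages. First, $Q$ is reduced to a single cycle by a sequence of mutations, one-point extensions and coextensions, and deletions of 3-cycles. Each move must be shown to preserve the singularity category and the total weight; this uses theorems of Bastian-Holm-Ladkani, Lu and Chen and an analysis of the nonzero paths of $B$. The equivalence so obtained does not keep track of objects, and a second stage locates the radicals in the polygon.

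We replace both stages by one formula. The category $\diag$ is the stable category of the Nakayama algebra $\zL$ whose modules are the cyclically graded modules over $\kb[z]/(z^{N-1})$. Summing over the paths of $Q$ that describe simple left-turning routes along the radical lines, we obtain an element $A\in B[z]$ that divides $z^{N-1}$. Then
\[G(M)=M[z]/M[z]A\]
is an exact functor $\md B\to\md\zL$ that sends the simple module $S(i)$ to $\rho(i)$. Two short cocycle computations show that $G$ is surjective on $\Ext^1$ and injective on $\Ext^2$ between simple modules. Together with the fact that every 2-diagonal is crossed from right to left by a radical line, this implies the theorem.

We use no result of \cite{SS1} or \cite{SS2}, no mutation, no derived equivalence, and neither the schurian property of $B$ nor the 3-Calabi-Yau property of $\scmp B$. Beyond standard facts on finite-dimensional algebras, we quote only the Gorenstein property of Jacobian algebras.

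\subsubsection*{Related work}
The checkerboard polygon and its elementary properties are due to Schiffler and Serhiyenko \cite{SS1}. There they conjectured Theorem~\ref{thm main} and proved it when all chordless cycles are triangles, using matrices of paths selected by the pattern, which they call valid paths. Our element $A$ is in the same spirit. Their later paper \cite{SS3} studies reduction of syzygy categories for more general algebras. Nakayama algebras had been used to describe syzygy categories by Chen, Geng and Lu \cite{CGL} for cluster-tilted algebras of Dynkin type, and by Lu \cite{Lu} for simple polygon-tree algebras. Holm and J{\o}rgensen \cite[Theorem 4.1]{HJ} showed that $\smd\zL$ is triangle equivalent to the 2-cluster category of type $\mathbb{A}_{N-2}$, whose model by 2-diagonals is due to Baur and Marsh \cite{BM}.

Three classical ideas enter our argument. Passing from a matrix factorization to its cokernel goes back to Eisenbud \cite{E}. Lemma~\ref{lem inverse} is a variant, modulo the Jacobian relations, of the inversion formula for words of Fr\"oberg \cite{F} and Carlitz, Scoville and Vaughan \cite{CSV}. Finally, surjectivity on $\Ext^1$ together with injectivity on $\Ext^2$ is the familiar comparison of tangent and obstruction spaces in deformation theory; see \cite{La} for noncommutative deformations of modules.

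\section{Preliminaries}\label{sect prelim}

We work over an algebraically closed field $\kb$ with finite-dimensional right modules. Paths are composed from left to right. A path $\pi$ has source $s(\pi)$, target $t(\pi)$ and length $|\pi|$, and $e_i$ is the constant path at $i$. We write $\sHom$ for morphisms modulo those that factor through a projective.

\subsection{Cohen-Macaulay modules over Jacobian algebras}
A potential $W$ on a quiver $Q$ is a linear combination of oriented cycles. For a cycle $C$ without repeated arrows, $\partial_\zd C$ is the path with $C=\zd\,\partial_\zd C$ up to rotation if the arrow $\zd$ lies on $C$, and is zero otherwise. The Jacobian algebra is the completed path algebra modulo the closed ideal generated by the elements $\partial_\zd W$.

\begin{thm}[{\cite[Corollary 3.6]{Am}, \cite[Section 2.1]{KR}}]
A finite-dimensional Jacobian algebra $B$ is Iwanaga-Gorenstein of dimension at most one.
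\end{thm}

We recall the standard consequences, see \cite{Bu}. The syzygies are exactly the modules $M$ with $\Ext^n_B(M,B)=0$ for all $n>0$. They form a Frobenius category $\cmp B$ whose projective-injective objects are the projective modules. Its stable category $\scmp B$ is triangulated with inverse shift $\zO$. For $M\in\cmp B$, $X\in\md B$ and $n\ge1$, the connecting maps give isomorphisms
\begin{equation}\label{eq shift}
\sHom_B(\zO^nM,X)\cong\Ext^n_B(M,X).
\end{equation}
The same holds for all modules over a self-injective algebra.

We also use the following fact \cite{Bo}. If an algebra is given by a quiver and a set of admissible relations, then $\dim\Ext^2(S(i),S(j))$ is at most the number of these relations that go from $i$ to $j$.

\subsection{The category of 2-diagonals of a polygon}
Let $\cals$ be a polygon whose vertices are labeled clockwise by $\mathbb{Z}/2N$. A \emph{2-diagonal} is a pair $\zg=(a,b)$ with $a$ odd and $b=a+2k+1$ for some $1\le k\le N-2$. We call $k$ its \emph{length}, and we orient $\zg$ from its \emph{tail} $a$ to its \emph{head} $b$. The vertices strictly between $a$ and $b$, going clockwise, are \emph{on the left} of $\zg$, and those strictly between $b$ and $a$ are \emph{on the right}. A 2-diagonal \emph{crosses $\zg$ from right to left} if its tail is on the right and its head on the left of $\zg$; crossings from left to right are defined likewise. These notions do not change if the roles of odd and even are exchanged.

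The rotation of $\zg$ is $R\zg=(b+1,a+1)$, of length $N-1-k$. The odd vertices on the right of $R\zg$ are those on the left of $\zg$, and the even vertices on the left of $R\zg$ are those on the right of $\zg$. Therefore
\begin{equation}\label{eq rotate}
\text{$\zg'$ crosses $R\zg$ from right to left}\iff\text{$\zg'$ crosses $\zg$ from left to right.}
\end{equation}

The \emph{2-pivots} are the arrows $(a,b)\to(a+2,b)$ and $(a,b)\to(a,b+2)$ between 2-diagonals. They form a translation quiver with translation $R^{-2}$, and $\diag$ is the additive closure of its mesh category \cite{BM}. Thus morphisms are linear combinations of paths of 2-pivots, and for each $\zg$ the sum of the paths of length two from $\zg$ to $R^2\zg$ is zero.

\subsection{The Nakayama algebra}
Let $\zL$ be the path algebra of an oriented $N$-cycle modulo all paths of length $N-1$. It is self-injective. We regard $\zL$-modules as modules over $L=\kb[z]/(z^{N-1})$ that are graded by the even elements of $\mathbb{Z}/2N$, with $\deg z=-2$. For a 2-diagonal $\zg=(a,b)$ of length $k$, put
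\[Y(\zg)=\kb[z]/(z^k),\quad\text{with generator in degree }b.\]
The following is well known. A proof is given in the appendix.

\begin{prop}\label{prop Y}
\begin{itemize}
\item[(a)] $Y$ extends to an equivalence $\diag\to\smd\zL$, under which 2-pivots correspond to irreducible morphisms and meshes to Auslander-Reiten triangles.
\item[(b)] $\zO Y(\zg)\cong Y(R\zg)$.
\item[(c)] $\Ext^1_\zL(Y(\zg),Y(\zg'))$ is one-dimensional if $\zg'$ crosses $\zg$ from right to left, and zero otherwise.
\end{itemize}
\end{prop}

\section{Dimer tree algebras}

A \emph{chordless cycle} of a quiver $Q$ is an oriented cycle without repeated vertices that is a full subquiver. A \emph{boundary arrow} is an arrow contained in exactly one chordless cycle. The \emph{dual graph} has the chordless cycles and the boundary arrows as its vertices. Two cycles are joined by an edge for each arrow they share, and each boundary arrow is joined to its cycle.

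\begin{definition}[\cite{SS1,SS2}]
Let $Q$ be a finite connected quiver without loops or 2-cycles such that every arrow lies in a chordless cycle, the dual graph is a tree, and the boundary arrows form a simple unoriented cycle. Give the chordless cycles signs so that cycles sharing an arrow have opposite signs, and let $W$ be their signed sum. The Jacobian algebra $B$ of $(Q,W)$ is a \emph{dimer tree algebra}.
\end{definition}

We fix such an algebra from now on. Gluing the chordless cycles along the dual tree gives a polygon, and the condition on the boundary arrows says that its vertices remain distinct in $Q$. So $Q$ is a plane polygon dissected by non-crossing diagonals, and its faces are the chordless cycles.

The arrows at a vertex $i$ form a fan that begins and ends with a boundary arrow. Along the fan, the directions of the arrows alternate, and so do the signs of the cycles between them. Hence one of the two linear orders of the fan, which we denote by $<_i$, has the following property.
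\begin{itemize}
\item[($*$)] If $\za\zb$ is a subpath of a chordless cycle $C$ and $t(\za)=i$, then $\zb$ comes immediately after $\za$ in $<_i$ when $C$ is positive, and immediately before $\za$ when $C$ is negative.
\end{itemize}

For an arrow $\zd$, let $\zd^+$ and $\zd^-$ be the paths such that $\zd\zd^+$ is a positive and $\zd\zd^-$ a negative chordless cycle. If $\zd$ is a boundary arrow, the missing one is defined to be $0$. List the chordless cycles by increasing distance from a fixed one. Each has an arrow that lies in no earlier cycle, so by changing the signs of these arrows in turn we can prescribe the sign of every term of $W$. We keep the division into positive and negative cycles, but normalize $W$ so that
\begin{equation}\label{eq relation}
\partial_\zd W=\zd^++(-1)^{|\zd^-|}\,\zd^-.
\end{equation}

The next lemma is contained in \cite{SS1}; we include a short proof.

\begin{lemma}
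Every oriented cycle lies in the ideal $I$ of $\kb Q$ generated by the relations \eqref{eq relation}. Hence $I$ is admissible and $B=\kb Q/I$ is finite-dimensional.
\end{lemma}

\begin{proof}
We compute modulo $I$ and up to sign. It suffices to treat a simple cycle $c$, starting at a vertex $x$, and we use induction on the number of faces it encloses. The chordless cycles starting at $x$ are all equal, by the relations at the arrows of the fan, and they are zero because the fan ends with a boundary arrow.

If $c$ encloses several faces, then at least two of them have exactly one arrow not on $c$. So we can choose one, $\zd c_0$ with $\zd$ not on $c$, such that $x$ is not an inner vertex of $c_0$. The other face $\zd\zd_1\cdots\zd_m$ at $\zd$ is oriented oppositely to $c$, so none of its arrows is on $c$. Thus $c$ is a rotation of $c_0c_m\cdots c_1$, where each $c_r\zd_r$ is a simple cycle enclosing fewer faces. As $m\ge2$, one of $c_1c_0$ and $c_0c_m$ is a subpath of $c$. Both vanish by induction, because $c_0=\zd_1\cdots\zd_m$.
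\end{proof}

\subsection{Cycle paths and total weight}
The \emph{cycle path} of a boundary arrow $\za_1$ is the path $\za_1\cdots\za_\ell$ in which $\za_{r+1}$ follows $\za_r$ in a chordless cycle $C_r$, with $C_r\ne C_{r-1}$, and which stops at the next boundary arrow. The \emph{weight} of $\za_1$ is $1$ if $\ell$ is odd and $2$ if $\ell$ is even. The \emph{total weight} of $Q$ is the sum of these weights.

\subsection{Forward and backward paths}
The following two families of paths will define our functor.

\begin{definition}
A path is \emph{forward} if $\za<_{t(\za)}\zb$ for each of its subpaths $\za\zb$ of length two, and \emph{backward} if $\za>_{t(\za)}\zb$ for each of them. It is \emph{reduced} if it has no subpath of the form $\zd^+$ or $\zd^-$.
\end{definition}

Constant paths and arrows have all three properties. By ($*$), the path $\zd^+$ is forward and $\zd^-$ is backward. Both have length at least two, so a forward path contains no $\zd^-$ and a backward path no $\zd^+$.

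\section{The checkerboard pattern}\label{sect pattern}

In this section, we recall the checkerboard polygon and prove the two facts about it that we need, Lemma~\ref{lem crossed} and Corollary~\ref{cor degree}.

\subsection{Construction of the checkerboard polygon}
The pattern is defined in \cite[Section 3.1]{SS1} as a medial graph of the twisted dual graph, that is, of the dual tree drawn so that the arrows of each chordless cycle follow one another counterclockwise. In terms of its shaded regions, the construction reads as follows; compare \cite[Section 5.3]{SS2}.

\begin{construction}
For each chordless cycle $\za_1\cdots\za_m$, take a shaded $m$-gon of the same sign, with corners labeled $\za_1,\dots,\za_m$ counterclockwise. Label the side between $\za_r$ and $\za_{r+1}$ by the vertex $t(\za_r)$. For each boundary arrow $\za\colon i\to j$, take a shaded \emph{boundary triangle} with apex $\za$, whose sides in counterclockwise order are an unlabeled base, a side $i$ and a side $j$. Give it the sign opposite to that of the cycle containing $\za$.

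Each arrow now labels two corners, one in a positive and one in a negative region. Join the regions at these corners. The resulting tree of regions embeds in a disc so that it meets the boundary circle in the bases. Orient the labeled sides counterclockwise around positive regions and clockwise around negative ones. By ($*$), the sides labeled $i$ form an oriented arc that visits the arrows at $i$ in the order $<_i$. This is the \emph{radical line} $\rho(i)$, and we denote its tail by $a_i$ and its head by $b_i$.

Each white region meets the circle in one arc. Contract this arc to a point if its ends are both tails or both heads. The bases and the remaining arcs are the edges of the \emph{checkerboard polygon} $\cals$.
\end{construction}

Every base joins a tail to a head, so the vertices of $\cals$ are alternately tails and heads of radical lines. We label them clockwise by $\mathbb{Z}/2N$ so that the tails are odd.

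\begin{lemma}\label{lem pattern}
The number $2N$ is the total weight of $Q$. Each $\rho(i)$ is a 2-diagonal, and $\rho(j)$ crosses $\rho(i)$ from right to left if and only if there is an arrow $i\to j$.
\end{lemma}

\begin{proof}
The corners along a white region form a cycle path $\za_1\cdots\za_\ell$, and each cycle path arises once. The $\ell+1$ labeled sides of the white region belong to shaded regions of alternating signs, so their orientations alternate. Hence its boundary arc is contracted exactly when $\ell$ is odd. Together with the base at $\za_1$, it contributes as many edges as the weight of $\za_1$.

Two radical lines meet in the interior only at a corner $\za\colon i\to j$. There $\rho(j)$ crosses $\rho(i)$ from right to left, since the boundary of the positive region turns left from side $i$ to side $j$. Lines that cross have no common endpoint. Indeed, if a white arc is contracted then $\ell\ge3$, and the two lines ending on it leave the path $C_1,\dots,C_{\ell-1}$ of the dual tree at $C_1$ and at $C_{\ell-1}\neq C_1$, so they do not cross. Finally, each $\rho(i)$ joins an odd to an even vertex and is crossed by another line, so it is a 2-diagonal.
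\end{proof}

\subsection{Routes}
A \emph{route} is a curve from a tail to a head that follows radical lines in their direction, and may change lines at crossings. Any tail is joined to any head by a route, because the regions of the chordless cycles are bounded by oriented circuits, and their union is connected and contains the apex of every boundary triangle.

\begin{lemma}\label{lem crossed}
Every 2-diagonal $\zg$ is crossed from right to left by a radical line.
\end{lemma}

\begin{proof}
Suppose not. Let $J$ be the set of all $i$ such that $a_i$ is on the right of $\zg$. For $i\in J$, the head $b_i$ is not on the left of $\zg$. So the arc $\rho(i)$ cuts off a closed region $D_i$ of the disc that contains neither the tail of $\zg$ nor any vertex on the left of $\zg$. If a line $\rho(j)$ leaves $D_i$, then its tail lies in $D_i$, because it crosses $\rho(i)$ only once; hence $j\in J$. It follows that no route can leave $\bigcup_{i\in J}D_i$. But there is a route from a tail on the right of $\zg$ to a head on its left.
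\end{proof}

\begin{lemma}\label{lem order}
If $\pi\colon i_0\to\dots\to i_n$ is a reduced forward path, then $a_{i_0},b_{i_n},\dots,b_{i_1},b_{i_0}$ are distinct and in clockwise order.
\end{lemma}

\begin{proof}
As $\pi$ is forward, there is a route $\zG(\pi)$ from $a_{i_0}$ to $b_{i_n}$ that follows $\rho(i_0),\dots,\rho(i_n)$ and turns left at the arrows of $\pi$. At a crossing, a route stays on the same shaded region if it turns, and passes to the neighboring region if it goes straight. To go all the way around a region, $\zG(\pi)$ would have to turn at all but one of its corners in succession, and $\pi$ would not be reduced. So $\zG(\pi)$ never leaves a region through the corner by which it entered. The regions form a tree, hence it never returns to a region, and it is a simple arc.

Let $n\geq1$ and $\pi=\pi'\za$. The arcs $\zG(\pi')$ and $\zG(\pi)$ agree up to $\za$, where the first goes straight and the second turns left. From there on they run in different branches of the tree. So the rest of $\zG(\pi)$ lies to the left of $\zG(\pi')$. Since $b_{i_n}\neq b_{i_{n-1}}$ by Lemma~\ref{lem pattern}, the vertex $b_{i_n}$ lies strictly between $a_{i_0}$ and $b_{i_{n-1}}$, going clockwise. The result follows by induction.
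\end{proof}

\subsection{Degrees of paths}
Let $k_i$ be the length of the 2-diagonal $\rho(i)$, and let $l_i=N-1-k_i$. For an arrow $\za\colon i\to j$, the vertices $a_i,b_j,b_i,a_j$ are distinct and in clockwise order. Let $2p(\za)>0$ be the clockwise distance from $b_j$ to $b_i$, and $2q(\za)>0$ the clockwise distance from $a_j$ to $a_i$. Extend $p$ and $q$ additively to paths. Then every path $\pi$ from $i$ to $j$ satisfies
\begin{equation}\label{eq pq}
k_i-p(\pi)=k_j-q(\pi),\qquad\text{or equivalently}\qquad l_j-p(\pi)=l_i-q(\pi).
\end{equation}
For an arrow, this follows by computing the distance from $a_i$ to $b_j$ in two ways, and the general case follows by summation.

\begin{corollary}\label{cor degree}
\begin{itemize}
\item[(a)] If $\pi$ is a reduced forward path, then $p(\pi)\le k_{s(\pi)}$.
\item[(b)] If $\pi$ is a reduced backward path, then $p(\pi)\le l_{t(\pi)}$.
\item[(c)] If $C$ is a chordless cycle, then $p(C)=N$.
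\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem order}. Let $C\colon1\to\dots\to m\to1$ be positive. The path $1\to\dots\to m-1$ is reduced and forward, so $a_1,b_{m-1},\dots,b_1$ are in clockwise order. The arrow $m\to1$ puts $b_m$ strictly between $b_1$ and $a_1$. So the heads go around the polygon exactly once, and $p(C)=N$.

Exchanging positive and negative cycles reverses all radical lines. It exchanges forward with backward, $k_i$ with $l_i$, and $p$ with $q$. Hence $q(\pi)\le l_{s(\pi)}$ for reduced backward paths, and $q(C)=N$ for negative cycles. Now apply \eqref{eq pq}.
\end{proof}

\section{A triangle equivalence $\scmp B\cong\smd\zL$}

In this section, we construct the functor $G$ and show that it induces an equivalence of stable categories, see Theorem~\ref{thm G}.

\subsection{A factorization of $z^{N-1}$}
Define two elements of $\kb Q$ by
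\[u=\sum_{\pi\text{ reduced forward}}\pi,\qquad\qquad v=\sum_{\pi\text{ reduced backward}}(-1)^{|\pi|}\pi.\]
The sums are finite by Corollary~\ref{cor degree}. Let $u_\zb$ be the sum of the terms of $u$ that start with the arrow $\zb$, and $v_\zb$ the sum of the terms of $v$ that end with $\zb$. For an arrow $\za$ incident to $i$, put
\[u(i,\za)=e_i+\sum_{s(\zb)=i,\ \zb>_i\za}u_\zb,\qquad\qquad v(i,\za)=e_i+\sum_{t(\zb)=i,\ \zb>_i\za}v_\zb.\]

\begin{lemma}\label{lem inverse}
In $\kb Q$ we have
\[vu=1-\sum_{\zd\in Q_1}v(t(\zd),\zd)\,(\partial_\zd W)\,u(s(\zd),\zd).\]
\end{lemma}

\begin{proof}
Expand $vu=(1+\sum v_\za)(1+\sum u_\zb)$, and sort the products $v_\za u_\zb$ according to whether $\za<\zb$ or $\za>\zb$ at the vertex $t(\za)=s(\zb)$. This gives
\begin{equation}\label{eq vu}
vu-1=\sum_\za v_\za\,u(t(\za),\za)+\sum_\za v(s(\za),\za)\,u_\za.
\end{equation}

The element $\za\,u(t(\za),\za)$ is the sum of the forward paths $\za\pi$ with $\pi$ reduced. Those that are reduced add up to $u_\za$. The others have the form $\zd^+\sigma$, where $\zd$ precedes $\za$ in its positive cycle and $\sigma$ is reduced and forward. Here $\sigma$ may be constant. Otherwise let $\zb$ be its first arrow. Then $\zd^+\sigma$ is forward if and only if $\zb$ is greater than the last arrow of $\zd^+$, and in that case $\pi$ is reduced if and only if $\zb\ne\zd$. By ($*$), these two conditions together say that $\zb>_{s(\zd)}\zd$. Therefore
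\[\za\,u(t(\za),\za)=u_\za+\zd^+u(s(\zd),\zd),\]
where the last term is absent if $\za$ lies in no positive cycle. Moreover $v(s(\za),\za)=v(t(\zd),\zd)$, because the outgoing arrow $\za$ comes immediately after $\zd$ at this vertex. Multiplying on the left by this element and summing over $\za$, we get
\begin{equation}\label{eq plus}
\sum_\za v(s(\za),\za)\,\za\,u(t(\za),\za)=\sum_\za v(s(\za),\za)\,u_\za+\sum_\zd v(t(\zd),\zd)\,\zd^+\,u(s(\zd),\zd).
\end{equation}

The same argument applies to the backward paths $\pi\za$ with $\pi$ reduced. If $\zd$ follows $\za$ in its negative cycle, it gives $-v(s(\za),\za)\,\za=v_\za+(-1)^{|\zd^-|}v(t(\zd),\zd)\,\zd^-$ and $u(t(\za),\za)=u(s(\zd),\zd)$. Hence
\begin{equation}\label{eq minus}
-\sum_\za v(s(\za),\za)\,\za\,u(t(\za),\za)=\sum_\za v_\za\,u(t(\za),\za)+\sum_\zd(-1)^{|\zd^-|}v(t(\zd),\zd)\,\zd^-\,u(s(\zd),\zd).
\end{equation}
Add \eqref{eq plus} and \eqref{eq minus}, and use \eqref{eq vu} and \eqref{eq relation}.
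\end{proof}

Let $\theta$ be the $\kb[z^{\pm1}]$-algebra automorphism of $\kb Q[z^{\pm1}]$ that multiplies each path $\pi$ by $z^{-p(\pi)}$. Define
\begin{align*}
A&=\Big(\sum_iz^{k_i}e_i\Big)\,\theta(u)=\sum_{\pi\text{ reduced forward}}z^{k_{s(\pi)}-p(\pi)}\,\pi,\\
A'&=\theta(v)\,\Big(\sum_iz^{l_i}e_i\Big)=\sum_{\pi\text{ reduced backward}}(-1)^{|\pi|}z^{l_{t(\pi)}-p(\pi)}\,\pi.
\end{align*}
Both lie in $\kb Q[z]$, by Corollary~\ref{cor degree}(a) and (b). Since $k_i+l_i=N-1$, we have
\begin{equation}\label{eq AA}
A'A=z^{N-1}\,\theta(vu).
\end{equation}
By Corollary~\ref{cor degree}(c), $\theta$ multiplies each $\partial_\zd W$ by a power of $z$. So Lemma~\ref{lem inverse} has the following consequence.

\begin{corollary}\label{cor factor}
$A'A=z^{N-1}$ in $B[z]$. \qed
\end{corollary}

\begin{example}
Let $Q$ be a single positive $N$-cycle and $x$ the sum of its arrows. Then $k_i=N-2$ for all vertices and $p=1$ on all arrows. The factorization is
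\[(z-x)(z^{N-2}+z^{N-3}x+\dots+x^{N-2})=z^{N-1}-x^{N-1},\]
and $x^{N-1}=0$ in $B$.
\end{example}

\subsection{The functor}
For a $B$-module $M$, the element $A$ acts on $M[z]=M\otimes_\kb\kb[z]$ by a $\kb[z]$-linear map that is natural in $M$. Put
\[G(M)=M[z]/M[z]A,\]
and place $Me_i$ in degree $b_i$.

\begin{lemma}\label{lem exact}
$G$ is an exact functor $\md B\to\md\zL$, and $GS(i)=Y(\rho(i))$.
\end{lemma}

\begin{proof}
If $m\in Me_i$ and $\pi$ is a path from $i$ to $j$, then $z^{k_i-p(\pi)}m\pi$ has degree $b_j+2p(\pi)-2k_i=b_i-2k_i$. So $mA$ is homogeneous and $G(M)$ is graded. It is annihilated by $z^{N-1}$, by Corollary~\ref{cor factor}. On $S(i)[z]$ the element $A$ acts as $z^{k_i}$, whence $GS(i)=Y(\rho(i))$. By induction on the length of $M$, it follows that $A$ acts injectively on $M[z]$. The snake lemma now shows that $G$ is exact.
\end{proof}

\subsection{Extensions between simple modules}
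Being exact, $G$ induces linear maps
\[G^n\colon\Ext^n_B(M,X)\to\Ext^n_\zL(GM,GX)\]
that commute with the long exact sequences in both variables.

\begin{prop}\label{prop simple}
If $M=S(i)$ and $X=S(j)$, then $G^1$ is surjective and $G^2$ is injective.
\end{prop}

\begin{proof}
We compute with the projective resolution
\[\cdots\longrightarrow L\xrightarrow{\ z^{l_i}\ }L\xrightarrow{\ z^{k_i}\ }L\longrightarrow GS(i)\longrightarrow0,\]
omitting degree shifts. A cocycle is given by an element of $GS(j)=\kb[z]/(z^{k_j})$. Coboundaries are multiples of $z^{k_i}$ for $\Ext^1$, and multiples of $z^{l_i}$ for $\Ext^2$. For a path $\pi$ from $i$ to $j$ without repeated vertices, let $U_\pi$ be the representation of $Q$ with one basis vector $m_x$ for each vertex $x$ of $\pi$, on which the arrows of $\pi$ act by $1$ and all other arrows by $0$.

(1) By Proposition~\ref{prop Y}(c) and Lemma~\ref{lem pattern}, the target of $G^1$ is zero unless there is an arrow $\za\colon i\to j$, and then it is one-dimensional. In that case the $B$-module $U_\za$ is an extension of $S(i)$ by $S(j)$, and in $GU_\za$ we have $z^{k_i}m_i=-z^{k_i-p(\za)}m_j$. So the image of this extension is the class of $-z^{k_i-p(\za)}$. It is nonzero, because $k_i-p(\za)=k_j-q(\za)$ is smaller than both $k_i$ and $k_j$.

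(2) The relations of $B$ from $i$ to $j$ correspond to arrows $j\to i$. So the source of $G^2$ is zero unless there is an arrow $\zd\colon j\to i$, and then it is at most one-dimensional. It suffices to find one class with nonzero image. Choose a chordless cycle $\zd\pi$ and let $U=U_\pi$. Two chordless cycles share at most one arrow, so $\pi$ is the only path of the form $\ze^\pm$ that acts nontrivially on $U$. Hence the subrepresentation $U'$ spanned by the $m_x$ with $x\ne i$ and the quotient $U''=U/\kb m_j$ are $B$-modules. They form an exact sequence
\begin{equation}\label{eq 2ext}
0\to S(j)\to U'\to U''\to S(i)\to0.
\end{equation}
We let $\kb Q[z]$ act on $U[z]$. Only the summand indexed by $\zd$ in Lemma~\ref{lem inverse} acts nontrivially. Since $p(\pi)=N-p(\zd)$, equation \eqref{eq AA} gives
\[m_iA'A=z^{N-1}m_i\pm z^{p(\zd)-1}m_j.\]
On the other hand, write $m_iA=z^{k_i}m_i+w$ and $m_iA'=z^{l_i}m_i+w'$ with $w,w'\in U'[z]$. Then
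\[m_iA'A=z^{N-1}m_i+z^{l_i}w+w'A.\]
Thus $z^{k_i}m_i=-w$ in $GU''$, and $z^{l_i}w=\pm z^{p(\zd)-1}m_j$ in $GU'$. So the elements $m_i$, $-w$ and $\mp z^{p(\zd)-1}m_j$ define a chain map from the resolution to the image of \eqref{eq 2ext} under $G$. This image is therefore the class of $\mp z^{p(\zd)-1}$. It is nonzero, because $p(\zd)\le k_j$ and $p(\zd)\le l_i$ by Corollary~\ref{cor degree}.
\end{proof}

\subsection{The equivalence}
The rest of the argument is formal.

\begin{thm}\label{thm G}
\begin{itemize}
\item[(a)] $G$ sends projective modules to projective modules.
\item[(b)] $G\colon\sHom_B(M,X)\to\sHom_\zL(GM,GX)$ is bijective for all $M\in\cmp B$ and $X\in\md B$.
\item[(c)] $G$ induces a triangle equivalence $\scmp B\to\smd\zL$ that sends $\rad P(i)$ to $Y(R\rho(i))$.
\end{itemize}
\end{thm}

\begin{proof}
First, $G^1$ is surjective and $G^2$ is injective for all $B$-modules $M$ and $X$. Indeed, a short exact sequence $0\to X'\to X\to X''\to0$ gives an exact sequence
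\begin{multline*}
\Ext^1(M,X')\to\Ext^1(M,X)\to\Ext^1(M,X'')\\
\to\Ext^2(M,X')\to\Ext^2(M,X)\to\Ext^2(M,X''),
\end{multline*}
which $G$ maps to the corresponding sequence over $\zL$. By the two four lemmas, the claim for $X'$ and $X''$ implies the claim for $X$. The same holds in the first variable, so the claim follows from Proposition~\ref{prop simple} by induction on length.

(a) If $P$ is projective, the surjectivity of $G^1$ gives $\Ext^1_\zL(GP,Y(\rho(i)))=0$ for all $i$. By Lemma~\ref{lem crossed} and Proposition~\ref{prop Y}(c), no $Y(\zg)$ is a summand of $GP$. So $GP$ is projective.

(b) By (a), $G$ takes projective resolutions to projective resolutions. Hence $G^2$ for the pair $(M,X)$ is identified with $G^1$ for the pair $(\zO M,X)$. So $G^2$ is always surjective, and thus bijective. If $M\in\cmp B$, then $M$ is stably isomorphic to $\zO^2M'$ for some $M'\in\cmp B$. By \eqref{eq shift}, the map in (b) is then identified with $G^2$ for the pair $(M',X)$.

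(c) By (a) and (b), $G$ induces a fully faithful triangle functor. It sends $\rad P(i)=\zO S(i)$ to $\zO Y(\rho(i))\cong Y(R\rho(i))$. Its essential image is thus a nonzero triangulated subcategory. It is closed under summands, because both categories are Krull-Schmidt and a fully faithful functor preserves indecomposability. Consider the 2-diagonals $\zg$ with $Y(\zg)$ in the image. They are closed under $R$, by Proposition~\ref{prop Y}(b). They are then closed under 2-pivots, since these give the middle term of the Auslander-Reiten triangle from $Y(\zg)$ to $Y(R^2\zg)$. But 2-pivots reach every length, and 2-diagonals of equal length are rotations of each other. So the functor is dense.
\end{proof}

\section{Proof of Theorem~\ref{thm main}}

Let $H\colon\smd\zL\to\scmp B$ be a quasi-inverse of $G$ whose values have no nonzero projective summands. The rotation $R$ is an automorphism of $\diag$, and we define
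\[F=H\circ Y\circ R\colon\diag\to\scmp B.\]
By Proposition~\ref{prop Y}(a) and Theorem~\ref{thm G}(c), $F$ is an equivalence under which 2-pivots correspond to irreducible morphisms and meshes to Auslander-Reiten triangles. In particular $F(R^2\zg)\cong\tau^{-1}F(\zg)$. As $H$ commutes with $\zO$, Proposition~\ref{prop Y}(b) gives $F(R\zg)\cong\zO F(\zg)$, and hence $F(R^2\zg)\cong\zO^2F(\zg)$.

Let $f_\zg\colon P_1\to P_0$ be a minimal projective presentation of $F(\zg)$. The multiplicity of $P(i)$ is $\dim\Hom_B(F(\zg),S(i))$ in $P_0$, and $\dim\Ext^1_B(F(\zg),S(i))$ in $P_1$. No nonzero map $F(\zg)\to S(i)$ factors through a projective, since it would lift to a surjection onto $P(i)$. So Theorem~\ref{thm G}(b) and \eqref{eq shift} give
\[\Hom_B(F(\zg),S(i))=\sHom_B(F(\zg),S(i))\cong\sHom_\zL(Y(R\zg),Y(\rho(i)))\cong\Ext^1_\zL(Y(\zg),Y(\rho(i))).\]
By Proposition~\ref{prop Y}(c), this means that $P_0\cong P_0(\zg)$. In the same way,
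\[\Ext^1_B(F(\zg),S(i))\cong\sHom_B(F(R\zg),S(i))\cong\Ext^1_\zL(Y(R\zg),Y(\rho(i))),\]
and \eqref{eq rotate} shows that $P_1\cong P_1(\zg)$.

Finally, $F(\rho(i))$ is stably isomorphic to $\rad P(i)$, by Theorem~\ref{thm G}(c). So $\rad P(i)$ is the direct sum of $F(\rho(i))$ and a projective module. By Lemma~\ref{lem pattern}, the projective cover of $F(\rho(i))$ is $P_0(\rho(i))=\bigoplus_{i\to j}P(j)$, which is also the projective cover of $\rad P(i)$. Hence the projective summand is zero, and $F(\rho(i))\cong\rad P(i)$ as modules. \qed

\appendix
\section{Proof of Proposition~\ref{prop Y}}

(a) We use the description of the indecomposable modules and almost split sequences of a Nakayama algebra in \cite[Chapter V]{ASS}. It shows that the $Y(\zg)$ are the indecomposable non-projective $\zL$-modules, and that the almost split sequences are
\[0\to Y(a,b)\to Y(a+2,b)\oplus Y(a,b+2)\to Y(a+2,b+2)\to0.\]
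Here a term of length $0$ is zero and a term of length $N-1$ is projective. If $(a,b)$ has length $k$, send the 2-pivot that moves its head to multiplication by $z$, and the 2-pivot that moves its tail to $(-1)^k$ times the projection. These are the maps of the sequences above, so the mesh relations hold in $\smd\zL$, and we obtain a dense functor $Y$.

Let $\zg=(a,b)$ have length $k$. A nonzero map $Y(\zg)\to Y(\zg')$ is a scalar multiple of multiplication by $z^y$, where $y$ is determined by the grading. Such a map exists exactly when $\zg'=(a+2x,b+2y)$ has length $k-x+y$, with $0\le x<k$ and $y\ge0$. It lifts to the projective cover of $Y(\zg')$ if and only if $k+y\ge N-1$. Hence $\sHom_\zL(Y(\zg),Y(\zg'))$ is one-dimensional if
\begin{equation}\label{eq hom}
\zg'=(a+2x,b+2y)\quad\text{with}\quad0\le x<k,\quad0\le y<N-1-k,
\end{equation}
and zero otherwise.

Now consider a path in $\diag$ from $\zg$ to $\zg'$ that moves the tail $x$ times and the head $y$ times. By the mesh relations, interchanging a tail move with an adjacent head move changes the sign of the path. If the interchange is impossible, because the length would become $0$ or $N-1$, then the path is zero. Bringing all tail moves, or all head moves, to the front, we see that the path is zero unless \eqref{eq hom} holds. If \eqref{eq hom} holds, then $x$ and $y$ are determined by $\zg'$, such paths exist and agree up to sign, and $Y$ sends them to $\pm z^y$. So $Y$ is fully faithful.

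(b) The kernel $z^kL$ of the projective cover of $Y(\zg)$ has length $N-1-k$ and is generated in degree $b-2k=a+1$. So it is $Y(R\zg)$.

(c) By (b) and \eqref{eq shift}, the space in question is $\sHom_\zL(Y(R\zg),Y(\zg'))$. By \eqref{eq hom}, it is one-dimensional if $\zg'=(b+1+2x,a+1+2y)$ with $0\le x<N-1-k$ and $0\le y<k$, and zero otherwise. This condition says that the tail of $\zg'$ is on the right of $\zg$ and its head is on the left. \qed

\begin{thebibliography}{CGL}

\bibitem[Am]{Am} C. Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, \emph{Ann. Inst. Fourier} 59 (2009), 2525--2590.

\bibitem[ASS]{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem[BM]{BM} K. Baur and R. Marsh, A geometric description of $m$-cluster categories, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5789--5803.

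\bibitem[Bo]{Bo} K. Bongartz, Algebras and quadratic forms, \emph{J. London Math. Soc.} (2) 28 (1983), 461--469.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CSV]{CSV} L. Carlitz, R. Scoville and T. Vaughan, Enumeration of pairs of sequences by rises, falls and levels, \emph{Manuscripta Math.} 19 (1976), 211--243.

\bibitem[CGL]{CGL} X. Chen, S. Geng and M. Lu, The singularity categories of the cluster-tilted algebras of Dynkin type, \emph{Algebr. Represent. Theory} 18 (2015), 531--554.

\bibitem[E]{E} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, \emph{Trans. Amer. Math. Soc.} 260 (1980), 35--64.

\bibitem[F]{F} R. Fr\"oberg, Determination of a class of Poincar\'e series, \emph{Math. Scand.} 37 (1975), 29--39.

\bibitem[HJ]{HJ} T. Holm and P. J{\o}rgensen, Cluster categories, selfinjective algebras, and stable Calabi-Yau dimensions: type A, arXiv:math/0610728.

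\bibitem[KR]{KR} B. Keller and I. Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi-Yau, \emph{Adv. Math.} 211 (2007), 123--151.

\bibitem[La]{La} O. A. Laudal, Noncommutative deformations of modules, \emph{Homology Homotopy Appl.} 4 (2002), 357--396.

\bibitem[Lu]{Lu} M. Lu, Singularity categories of some 2-CY-tilted algebras, arXiv:1509.05511.

\bibitem[SS1]{SS1} R. Schiffler and K. Serhiyenko, A geometric model for syzygies over 2-Calabi-Yau tilted algebras, arXiv:2106.06496.

\bibitem[SS2]{SS2} R. Schiffler and K. Serhiyenko, A geometric model for syzygies over 2-Calabi-Yau tilted algebras II, arXiv:2110.09976.

\bibitem[SS3]{SS3} R. Schiffler and K. Serhiyenko, On syzygy categories over Iwanaga-Gorenstein algebras: Reduction, minimality and finiteness, arXiv:2510.07405.

\end{thebibliography}

\end{document}
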